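# Social Learning under Platform Influence: Sparse Networks and Arbitrary Initial Opinions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that shows people content they already agree with can keep a society divided. Candogan, Immorlica, Light and Anunrojwong proved that, in a two-block network with degrees $\omega(\ln n)$, long-run opinions are close to those of a two-agent system, provided that all possible initial opinions lead that system to the same outcome. We remove the restrictions on the initial opinions, the blocks and the platform's rule, and we assume only that the average degree diverges. Almost every agent's opinion stays, for all time, between two slightly perturbed solutions of a mean-field system. These bounds are tight for all but countably many translates of the platform's rule. For any number of blocks and media outlets, we give a necessary and sufficient condition for the mean-field approximation to be uniform in time, and we show that it holds generically. For two blocks, we find the density at which the prediction holds for every agent. Lastly, we prove that opinions converge on every undirected network, with a bound on their total movement that is independent of the network.

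## 1 Introduction

People form opinions by listening to their friends and by reading what a platform selects for them. Friends draw opinions together, whereas like-minded recommendations push each person toward the outlet she already favors. Candogan, Immorlica, Light and Anunrojwong (2022), henceforth CILA, captured this conflict by adding a platform to DeGroot learning. They asked whether a large society ends in consensus or in persistent disagreement.

Their main result (CILA, Theorem 2) concerns $n$ left and $n$ right agents, linked with probability $p$ within a block and $q$ across blocks. It says that every agent's long-run opinion is close to that of her representative in a two-agent system. It requires $p$ and $q$ to be $\omega(\ln n/n)$. It also requires every pair of possible left and right initial opinions to lead the two-agent system to the same equilibrium. The second hypothesis excludes every situation in which only part of a block changes sides.

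We ask whether a mean-field system describes the network at all times, for all initial opinions and all diverging degrees. The difficulty is that this system can have a continuum of equilibria and is not a contraction, so small errors can have permanent effects.

Our main result (Theorem 1) holds without any stability assumption. Perturb the mean-field system by an arbitrarily small push to the left, and by one to the right. If the average degree diverges, almost all agents stay between the two perturbed solutions forever. If it is $\omega(\ln n)$, all agents do. The platform's rule may be any Lipschitz function, and link probabilities may depend on initial opinions. Theorem 2 shows that the two bounds meet, as the push vanishes, for all but countably many translates of the rule.

We then consider block models with any number of blocks and outlets. Theorem 3 shows that the approximation is uniform in time if and only if the mean-field limit leaves no positive mass of agents undecided between outlets. Proposition 1 shows that this condition is generic. CILA's theorem is a special case. These results also cover the models with more blocks and outlets that CILA propose for future work.

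Next we find exactly how dense a two-block network must be for the two-agent prediction to hold for every agent (Theorem 4). Under persistent disagreement, degree $\omega(\ln n)$ is necessary and sufficient. Under consensus, there is a sharp threshold at $c^*\ln n$, and $c^*=1$ when the platform is no stronger than the peers.

Lastly, CILA's approximation theorem does not give convergence on a realized network. Theorem 5 proves convergence on every undirected network and in the mean-field system.

### 1.1 Related Work

The closest work after CILA is AlMahmoud and Mallmann-Trenn (2024). They state the two-block theorem for odd monotone platform rules, under the same density hypothesis and the same type of hypothesis on initial opinions. Andreou and Olvera-Cravioto (2024) obtain a uniform-in-time approximation on block models with any diverging degree, with a stronger form above $\ln n$. Their dynamics are linear and contracting, with a unique stationary law.

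Nonlinear mean-field limits on sparse random graphs are known on bounded or logarithmic time horizons (Delattre et al., 2016; Medvedev, 2018; Oliveira and Reis, 2018). Bayraktar and Wu (2022) obtain uniform-in-time limits under a convexity assumption. Bramburger et al. (2024) transfer nondegenerate equilibria from a graphon to large graphs. Xing et al. (2026) approximate the dynamics and equilibria of a different nonlinear opinion model by a graphon. Our concern is which of many equilibria is reached from given initial opinions.

Several of our tools are borrowed. Bounding opinions by auxiliary differential equations is CILA's idea, and our energy function is a weighted version of theirs. Graphon approximation of monotone contagion appears in Erol et al. (2023). Theorem 2 follows the spirit of Hirsch's (1988) generic convergence theory. The cut-norm estimate in Lemma 4 is standard (Guédon and Vershynin, 2016), and Lemma 7 uses the large-deviation method of exact community recovery (Abbe et al., 2016).

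On a fixed finite graph, convergence can also be derived from the gradient inequality of Kurdyka (1998). That argument does not extend to a continuum of agents, where a related piecewise linear gradient flow can fail to converge (Park and Pego, 2023).

## 2 Opinion Dynamics

There are $N$ agents on an undirected graph with adjacency matrix $A$ and degrees $d_i$. Let $P_{ij}=A_{ij}/d_i$, except that $P_{ii}=1$ if $i$ is isolated. As in CILA, opinions follow

$$\dot x_i=a\big((Px)_i-x_i\big)+b\big(s(x_i)-x_i\big)=a(Px)_i-g(x_i).\tag{1}$$

Here $a,b>0$, the platform's rule $s:\mathbb R\to[-1,1]$ is Lipschitz, and

$$\gamma=a+b,\qquad g(x)=\gamma x-b\,s(x).$$

**The network.** Agent $i$ has a type $\omega_i$ in a compact metric space $\Omega$. The empirical distribution of types converges weakly to a probability measure $\nu$ as $N\to\infty$. The initial opinions are $x_i(0)=X_0(\omega_i)$, where $X_0$ is continuous. Links are independent, with probabilities

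$$\frac dN\big(\kappa(\omega_i,\omega_j)+o(1)\big),$$

where the $o(1)$ is uniform and $d=d(N)$ sets the scale of the degrees. The kernel $\kappa\ge0$ is continuous and symmetric, and $D(\omega)=\int\kappa(\omega,\cdot)\,d\nu>0$ for every $\omega$. We fix $M\ge\max(1,\|X_0\|_\infty)$, and write "whp" for "with probability tending to one."

In a *block model*, a type $(k,z)$ consists of a block $k\in\{1,\dots,K\}$ and an initial opinion $z\in[-M,M]$, and $\kappa$ depends only on the blocks. Block $k$ has mass $\rho_k>0$ and initial law $\nu_k$. We assume that the stochastic matrix $W$ with $W_{kk'}\propto\kappa_{kk'}\rho_{k'}$ is irreducible.

CILA's *two-block model* has $N=2n$, $d=n(p+q)$ and $q/(p+q)\to\beta>0$. Thus $W_{LR}=W_{RL}=\beta$.

**The platform.** A rule $s$ is a *staircase* if it has the following form. There are outlets $\sigma_0<\dots<\sigma_J$ and disjoint intervals $[\ell_j,r_j]$, $1\le j\le J$, ordered from left to right and called *ramps*. On ramp $j$, $s$ rises affinely from $\sigma_{j-1}$ to $\sigma_j$ with slope greater than $(\gamma/b)^2$. On each remaining open interval, called a *plateau*, $s$ is constant. Hence

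$$g'=\gamma\ \text{ on plateaus},\qquad g'=-\lambda_j\ \text{ inside ramp } j,\qquad \lambda_j>a\gamma/b.\tag{2}$$

CILA's rule $\mathrm{sgn}_\epsilon(x)=\max(-1,\min(1,x/\epsilon))$ and their three-outlet rule are staircases when $\epsilon<(b/\gamma)^2$. In the two-block model we use $\mathrm{sgn}_\epsilon$ with such an $\epsilon$.

### 2.1 Remarks On The Assumptions

**Initial opinions.** Independently sampled types are covered by conditioning on them. CILA's correlated model, which they study numerically, is the case where $d=N$ and $\kappa$ is a decreasing function of $|X_0(\omega)-X_0(\omega')|$.

**Density.** The assumption $d\to\infty$ cannot be dropped. If $d$ is bounded, a positive fraction of agents is isolated and ignores the mean field.

**The platform's rule.** Theorems 1 and 2 allow any Lipschitz rule. The later results concern staircases. The bound on $\epsilon$ does not depend on the initial opinions.

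## 3 Theoretical Analysis

We introduce the mean-field system, state the approximation theorem, and then specialize it to block models. All proofs are in Appendix A.

### 3.1 The Mean-Field System

Let $w(\omega,\omega')=\kappa(\omega,\omega')/D(\omega)$ and $\mathcal W\varphi(\omega)=\int w(\omega,\cdot)\varphi\,d\nu$. This Markov operator is self-adjoint with respect to the probability measure $\pi\propto D\nu$. For a *tilt* $u\in\mathbb R$, let $X^u(t,\omega)$ solve

$$\partial_tX^u=a\mathcal WX^u-g(X^u)+bu,\qquad X^u(0)=X_0+u.\tag{3}$$

The *mean-field solution* is $X=X^0$. The solutions $X^u$ are nondecreasing in $u$.

In a block model, let $m_k(t)$ be the mean of $X$ in block $k$ and let $h=Wm$. Every type in block $k$ then solves

$$\dot y=ah_k(t)-g(y).\tag{4}$$

With two blocks and point masses $\nu_L,\nu_R$, this is CILA's two-agent system with influence $a\beta$. Its equilibria off the ramp are $\pm(1,1)$ and $\pm(-\mu,\mu)$, where $\mu=b/(b+2a\beta)>\epsilon$.

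**Definition 1.** For $u>0$, let $\Gamma_u(\omega)=\sup_{t\ge0}\big(X^u(t,\omega)-X^{-u}(t,\omega)\big)$. The system is *stable* if $\int\Gamma_u\,d\nu\to0$ as $u\downarrow0$.

### 3.2 Networks with Diverging Degree

**Theorem 1.** *Fix $u>0$. Call agent $i$ enclosed if*

$$X^{-u}(t,\omega_i)\le x_i(t)\le X^u(t,\omega_i)\qquad\text{for all }t\ge0.$$

*(i) If $d\to\infty$, the fraction of enclosed agents tends to $1$ in probability.*

*(ii) If $d/\ln N\to\infty$, then whp every agent is enclosed.*

*(iii) If $d\to\infty$ and the system is stable, then in probability*

$$\frac1N\sum_i\sup_{t\ge0}|x_i(t)-X(t,\omega_i)|\to0,\qquad \sup_{t\ge0}\Big|\frac1N\sum_ix_i(t)-\int X(t)\,d\nu\Big|\to0.\tag{5}$$

The proof divides the types into finitely many cells and builds barriers that are constant on each cell. The tilt absorbs the sampling error of a typical agent, so errors never accumulate. In a sparse network some agents have unrepresentative neighborhoods, and they can mislead others. We show that a single set of $o(N)$ agents contains this damage for all time.

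Stability is the usual case.

**Theorem 2.** *Fix any $s,\kappa,\nu$ and $X_0$. For all but countably many $v\in\mathbb R$, the system with rule $s(\cdot+v)$ is stable, and its mean-field solution converges as $t\to\infty$ for $\nu$-almost every type.*

### 3.3 The Stochastic Block Model

For a block model with a staircase rule, we can decide stability without moving the rule. In this case $X(t,\omega)$ has a limit $e(\omega)$ for every type, by Theorem 5 and Lemma 5.

**Definition 2.** The system is *regular* if $e(\omega)$ lies on a plateau for $\nu$-almost every $\omega$.

**Theorem 3.** *Consider a block model with a staircase rule and $d\to\infty$. The following are equivalent.*

*(a) The system is regular.*

*(b) The system is stable.*

*(c) Both limits in (5) hold for every uniformly bounded sequence of initial opinions whose empirical law in each block $k$ converges to $\nu_k$.*

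*When these hold, $\Gamma_u(\omega)\to0$ as $u\downarrow0$ for every type whose limit lies on a plateau.*

**Proposition 1.** *In the setting of Theorem 3, there is a countable set $\mathcal E\subset\mathbb R$, not depending on the ramps, with the following property. If no ramp has an endpoint in $\mathcal E$, then adding a constant $\theta$ to all initial opinions gives a regular system for all but countably many $\theta$.*

*The set $\mathcal E$ is finite if each $\nu_k$ has a support with finitely many components. In the two-block model with connected supports, no condition on the ramp is needed.*

CILA's theorem is the second case of the next corollary. Their three-block theorem follows in the same way.

**Corollary 1.** *In the two-block model, let $S_L,S_R\subset\mathbb R$ be compact. Suppose that the two-agent system has the same limit $(e_L,e_R)$, off the ramp, from $(\min S_L,\min S_R)$ and from $(\max S_L,\max S_R)$. For every $\eta>0$ there is $T$ such that whp the following holds for all initial opinions taken from $S_L$ and $S_R$ and all $t\ge T$.*

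*The inequality $|x_i(t)-e_k|\le\eta$, where $k$ is the block of $i$, holds for all but $o(n)$ agents if $n(p+q)\to\infty$. It holds for all agents if $n(p+q)/\ln n\to\infty$.*

Theorem 3 also applies when the supports meet several basins of attraction.

**Corollary 2.** *In the two-block model, suppose that $\beta\le1/2$, that $\nu_R((0,\infty))=1$, and that $\nu_L$ is the mirror image of $\nu_R$. Then the system is regular, and its limit is $-\mu$ on almost all of the left block and $\mu$ on almost all of the right block.*

This covers CILA's block-model simulations with mirrored uniform opinions and $\beta=1/3$. In that setting the probability of consensus tends to zero as the network grows, so the consensus they observe is a finite-size effect.

In general, two agents do not suffice.

**Example 1.** Let $a=1$, $b=2$, $\beta=1/2$ and $\epsilon\le0.01$. Let $\nu_L$ be uniform on $[-8,0]$ and let $\nu_R=\delta_{10}$. The system is regular. A positive fraction of the left block ends on the right, and at least half of it ends on the left.

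### 3.4 Sharp Density Thresholds for Two Blocks

Let $0<\beta<1$. Suppose that left agents start at $x_L<0$ and right agents at $x_R>0$. Let $(\xi_L,\xi_R)$ be the two-agent solution, and assume that its limit $(e_L,e_R)$ is $(-\mu,\mu)$ or $\pm(1,1)$. We say that *the prediction holds for every agent* if, for each $\eta>0$, whp every agent's limiting opinion is within $\eta$ of the value $e_k$ for her block.

Write $\bar k$ for the block other than $k$. A *test agent* in block $k$, with a fraction $f\in[0,1]$ of her neighbors in block $\bar k$, solves

$$\dot y=a\big[(1-f)\xi_k+f\xi_{\bar k}\big]-g(y),\qquad y(0)=x_k.\tag{6}$$

Call $f$ *defecting* if, for some $k$, her limit lies on the plateau that does not contain $e_k$. With $0^0=1$, define

$$I(f)=1-\Big(\frac\beta f\Big)^f\Big(\frac{1-\beta}{1-f}\Big)^{1-f},\qquad c^*=\sup_{f\text{ defecting}}\frac1{I(f)}.$$

Set $c^*=1$ if no $f$ is defecting. Then $1\le c^*<\infty$.

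**Theorem 4.** *(i) If $(e_L,e_R)=(-\mu,\mu)$, the prediction holds for every agent if and only if $d/\ln n\to\infty$.*

*For the remaining parts, let $d/\ln n\to c\in(0,\infty)$, and assume that the four test agents with $f\in\{0,1\}$ end on plateaus.*

*(ii) If $c>c^*$, then whp every agent's limit has the sign of her block's $e_k$. If $c<c^*$ and some $f$ is defecting, then whp some agent's limit has the opposite sign.*

*(iii) Suppose that $(e_L,e_R)=\pm(1,1)$. If $c>c^*$, then whp all agents converge exactly to this consensus. If $c<c^*$, then whp some agent ends on the opposite side. When $a\ge b$, the assumption on the test agents is automatic and $c^*=1$.*

For example, let $x_R=-x_L=\mu$, so that the forcing in (6) is constant. The defecting fractions are those above

$$f^*=\frac12+\frac{b-\gamma\epsilon}{2a\mu},$$

and $c^*=1/I(f^*)$ when $f^*<1$.

CILA remark that their theorem extends to degrees that are a large constant times $\ln n$. Part (i) shows that, under persistent disagreement, this constant must grow as the tolerance shrinks.

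### 3.5 Convergence of Opinions

**Theorem 5.** *Let $s$ be a staircase. Let $P$ be a Markov operator that is self-adjoint on $L^2(\pi)$, where $\pi$ is any probability measure. Every solution of $\dot x=aPx-g(x)$ with $|x(0)|\le M$ satisfies*

$$\int_0^\infty\|\dot x(t)\|_{L^1(\pi)}\,dt\le C,$$

*where $C$ depends only on $a,b,s$ and $M$.*

Taking $\pi_i\propto\max(d_i,1)$ shows that opinions converge on every finite undirected graph. Taking $P=\mathcal W$ shows that the mean-field solution converges almost everywhere.

An energy argument controls only $\int\|\dot x\|_2^2\,dt$. The additional step is to bound each agent's total movement by her energy dissipation plus a fraction, less than one, of her neighbors' movement.

## 4 Conclusions

We have shown that the two-agent approximation is a special case of a mean-field approximation that holds for all time. Diverging degree suffices for almost all agents, and degree $\omega(\ln n)$ suffices for all of them. In block models, the only obstruction is a positive mass of agents that ends on a ramp.

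Some questions remain. For unstable systems, Theorem 1 bounds the outcome but does not give its distribution. We do not treat bounded degrees, the critical value $c=c^*$, or rates of convergence in $d$. We also do not claim that the slope condition in Theorem 5 is optimal.

## References

- Abbe, E., A. Bandeira and G. Hall (2016). Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62.
- AlMahmoud, H. and F. Mallmann-Trenn (2024). Harmonizing vs polarizing platform influence functions. arXiv:2410.09225.
- Andreou, P. and M. Olvera-Cravioto (2024). Opinion dynamics on non-sparse networks with community structure. arXiv:2401.04598.
- Bayraktar, E. and R. Wu (2022). Stationarity and uniform in time convergence for the graphon particle system. *Stochastic Process. Appl.* 150.
- Bramburger, J., M. Holzer and J. Williams (2024). Persistence of steady-states for dynamical systems on large networks. arXiv:2402.09276.
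- Candogan, O., N. Immorlica, B. Light and J. Anunrojwong (2022). Social learning under platform influence: Consensus and persistent disagreement. arXiv:2202.12453.
- Delattre, S., G. Giacomin and E. Luçon (2016). A note on dynamical models on random graphs and Fokker–Planck equations. arXiv:1607.05224.
- Erol, S., F. Parise and A. Teytelboym (2023). Contagion in graphons. *J. Econom. Theory* 211.
- Guédon, O. and R. Vershynin (2016). Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165.
- Hirsch, M. (1988). Stability and convergence in strongly monotone dynamical systems. *J. Reine Angew. Math.* 383.
- Kurdyka, K. (1998). On gradients of functions definable in o-minimal structures. *Ann. Inst. Fourier* 48.
- Medvedev, G. (2018). The continuum limit of the Kuramoto model on sparse random graphs. arXiv:1802.03787.
- Oliveira, R. and G. Reis (2018). Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations. arXiv:1807.06898.
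- Park, S. and R. Pego (2023). Convergence and non-convergence in a nonlocal gradient flow. arXiv:2308.04281.
- Xing, Y., A. Bizyaeva and K. H. Johansson (2026). Behavior of nonlinear opinion dynamics over large networks. arXiv:2609.14086.

## Appendix A: Proofs in Section 3

Let $L_g$ be a Lipschitz constant of $g$, and let $G$ be an antiderivative of $g$. Our equations are globally Lipschitz on bounded measurable functions, so they have unique global solutions.

### A.1 Proof of Theorem 1

We use four lemmas.

**Lemma 1.** *Let $P$ be a positive operator with $P1\le1$. Suppose that $y(0)\le\tilde y(0)$ and*

$$\dot y-aPy+g(y)\le\dot{\tilde y}-aP\tilde y+g(\tilde y).$$

*Then $y\le\tilde y$ at all times.*

*Proof.* The function $\phi(t)=\sup(y-\tilde y)^+$ satisfies $\phi(t)\le(a+L_g)\int_0^t\phi$. Gronwall's inequality gives $\phi=0$. ∎

Comparison with constants gives $|x_i|\le M$ and $|X^u|\le M+|u|$. Gronwall's inequality also shows that $X^u$ is continuous in $u$, uniformly in $\omega$ and on bounded time intervals.

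Given $\delta>0$, partition $\Omega$ into finitely many cells $C_k$ with $\nu$-null boundaries. Take them so small that, within a cell, $X_0$ varies by at most $\delta$ and $w(\omega,\cdot)$ varies by at most $\delta$ in the supremum norm. Let $z_k$ be a value of $X_0$ on $C_k$.

In this subsection and the next, let $W_{kk'}$ be the $\pi$-average of $\mathcal W1_{C_{k'}}$ over $C_k$. If $C_k$ is null, use the value at any point of $C_k$ instead. Then $W$ is stochastic, $\pi(C_k)W_{kk'}$ is symmetric, and

$$\sum_{k'}|\mathcal W1_{C_{k'}}(\omega)-W_{kk'}|\le\delta\qquad(\omega\in C_k).\tag{7}$$

Let $y^v$ solve $\dot y=aWy-g(y)+bv$ with $y_k(0)=z_k+v$.

**Lemma 2.** *If $u<v<u'$ and $\delta$ is small enough, then $X^u(t,\omega)\le y^v_k(t)\le X^{u'}(t,\omega)$ for all $t$ and all $\omega\in C_k$.*

*Proof.* Let $\hat y$ equal $y_k^v$ on $C_k$. By (7), $\partial_t\hat y-a\mathcal W\hat y+g(\hat y)$ is within $a(M+|v|)\delta$ of $bv$. Also, $\hat y(0)$ is within $\delta$ of $X_0+v$. Apply Lemma 1. ∎

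**Lemma 3.** *Let $(V_k)$ partition the agents, let $W$ be stochastic, and let $v>0$. Let $y^\pm$ solve $\dot y=aWy-g(y)\pm bv$, and suppose that $x$ and $y^\pm$ are bounded by $M'$. Let $B$ be a set of agents such that every $i\in V_k\setminus B$ satisfies $y_k^-(0)\le x_i(0)\le y_k^+(0)$ and*

$$\sum_{k'}|(P1_{V_{k'}})_i-W_{kk'}|+2(P1_B)_i\le\frac{bv}{aM'}.$$

*Then $y^-_k(t)\le x_i(t)\le y_k^+(t)$ for all $t$ and all $i\in V_k\setminus B$.*

*Proof.* Let $\hat y_i=y_k^+$ for $i\in V_k$, and let $\phi=\max_{i\notin B}(x_i-\hat y_i)^+$. Then $x\le\hat y+\phi+2M'1_B$. For $i\in V_k\setminus B$, the hypothesis gives

$$a(Px)_i\le a(Wy^+)_k+a\phi+bv.$$

Hence $\frac{d}{dt}(x_i-\hat y_i)\le(a+L_g)\phi$ whenever $x_i>\hat y_i$. Gronwall's inequality gives $\phi=0$. The lower bound is symmetric. ∎

**Lemma 4.** *Fix $\delta$ and the cells, and let $V_k=\{i:\omega_i\in C_k\}$. If $d\to\infty$, there is a set $B$ with $|B|/N\to0$ in probability such that every $i\in V_k\setminus B$ satisfies*

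$$\sum_{k'}|(P1_{V_{k'}})_i-W_{kk'}|\le2\delta,\qquad(P1_B)_i\le\delta.\tag{8}$$

*If $d/\ln N\to\infty$, then whp $B$ is empty.*

*Proof.* Put $Q_{ij}=A_{ij}/(dD(\omega_i))$ and $\bar P_{ij}=w(\omega_i,\omega_j)/N$. The rows of $\mathbb EQ-\bar P$ tend to zero in $\ell^1$, uniformly. Weak convergence and the uniform continuity of $w$ give

$$\max_i|(\bar P1_{V_k})_i-\mathcal W1_{C_k}(\omega_i)|\to0.\tag{9}$$

In particular, $\bar P1\to1$ uniformly. Since $(Q\varphi)_i=(Q1)_i(P\varphi)_i$, we also have

$$|(P\varphi-Q\varphi)_i|\le|1-(Q1)_i|\qquad\text{when }\|\varphi\|_\infty\le1.\tag{10}$$

For $\varphi,\varphi'\in\{\pm1\}^N$, the quantity $\varphi'^\top(A-\mathbb EA)\varphi$ is a sum of independent centered variables bounded by $2$, with total variance $O(Nd)$. By Bernstein's inequality, it exceeds $CN\sqrt d$ with probability at most $e^{-2N}$, for a large constant $C$. A union bound over the $4^N$ pairs shows that whp

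$$\|(A-\mathbb EA)\varphi\|_1\le CN\sqrt d\qquad\text{whenever }\|\varphi\|_\infty\le1.$$

Combining this with (10), we obtain

$$\Delta:=\sup_{\|\varphi\|_\infty\le1}\frac1N\|(P-\bar P)\varphi\|_1\to0\quad\text{in probability}.$$

Let $B_0$ consist of the agents that violate the first inequality in (8). By (7), (9) and Markov's inequality, $|B_0|/N\to0$ in probability. Starting from $B_0$, add one at a time any agent with $(P1_B)_i>\delta$, until none remains. The final set $B$ satisfies (8).

To bound its size, fix $0<\tau<\delta/(6\|w\|_\infty)$ and suppose that $|B_0|\le\tau N$. If the process reaches a set $B'$ of size $\lceil2\tau N\rceil$, then at least $\tau N$ agents have $(P1_{B'})_i>\delta$. For large $N$, however, $(\bar P1_{B'})_i\le3\tau\|w\|_\infty\le\delta/2$. This forces $\Delta\ge\tau\delta/2$, which has vanishing probability.

Finally, by Bernstein's inequality, $(Q1_{V_k})_i$ deviates from its mean by a fixed amount with probability $e^{-\Omega(d)}$. If $d/\ln N\to\infty$, a union bound with (7), (9) and (10) shows that whp $B_0$ is empty. Then $B$ is empty as well. ∎

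**Proof of Theorem 1.** We may assume that $u\le1$. Put $v=u/2$ and $M'=M+1$. Choose $\delta\le v$ so small that $4\delta\le bv/(aM')$ and, by Lemma 2,

$$X^{-u}\le y_k^{-v}\le X\le y_k^v\le X^u\qquad\text{on }C_k.$$

By Lemmas 3 and 4, every $i\in V_k\setminus B$ stays between $y_k^{-v}$ and $y_k^v$. This proves (i) and (ii).

For (iii), let $R_k=\sup_t(y_k^v-y_k^{-v})$. Then $R_k\le\Gamma_u$ on $C_k$. Also, $|x_i(t)-X(t,\omega)|\le R_k$ for all $t$, all $i\in V_k\setminus B$ and all $\omega\in C_k$. Since $|V_k|/N\to\nu(C_k)$, both quantities in (5) are at most

$$\sum_k\nu(C_k)R_k+o_{\mathbb P}(1)\le\int\Gamma_u\,d\nu+o_{\mathbb P}(1).$$

Let $u\downarrow0$. ∎

The same argument, with suprema restricted to $[0,T]$, proves (5) on every bounded time interval without assuming stability.

### A.2 Proof of Theorem 2

We first show that, for $u<u'$,

$$\limsup_{t\to\infty}X^u\le\liminf_{t\to\infty}X^{u'}\qquad\nu\text{-almost everywhere}.\tag{11}$$

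Put $v=(u+u')/2$ and $\theta=(u'-u)/2$. Take $y=y^v$ as in Lemma 2, with $a(M+|v|)\delta\le b\theta/2$. Null cells influence no other cell, so we discard them. The bounded quantity

$$\sum_k\pi(C_k)\Big[G(y_k)-bvy_k-\frac a2y_k(Wy)_k\Big]$$

has time derivative $-\sum_k\pi(C_k)\dot y_k^2$. Hence there is $T$ with $|\dot y_k(T)|\le b\theta/2$ for all $k$.

Let $\hat y$ equal $y_k(T)$ on $C_k$. By (7), $|a\mathcal W\hat y-g(\hat y)+bv|\le b\theta$. Thus the time-independent function $\hat y$ is a supersolution for tilt $u$ and a subsolution for tilt $u'$. It lies between $X^u(T)$ and $X^{u'}(T)$. By Lemma 1, $X^u(t)\le\hat y\le X^{u'}(t)$ for all $t\ge T$, which proves (11).

Substitution in (3) shows that $X^{v+u}-v$ is the solution with tilt $u$ for the rule $s(\cdot+v)$. The function $H(v)=\int\limsup_tX^v\,d\nu$ is nondecreasing, so it has at most countably many discontinuities. Let $v$ be a point of continuity and let $u_0>0$. By monotonicity in the tilt and continuity on bounded time intervals,

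$$\lim_{u\downarrow0}\,\sup_t\big(X^{v+u}-X^{v-u}\big)\le\limsup_tX^{v+u_0}-\liminf_tX^{v-u_0}.$$

The right side also bounds $\limsup_tX^v-\liminf_tX^v$. By (11), its integral is at most $H(v+u_0)-H(v-2u_0)$, which vanishes as $u_0\downarrow0$. Dominated convergence gives both claims. ∎

### A.3 Proofs of Theorem 3, Proposition 1 and Their Consequences

We use Theorem 5, whose proof in Section A.5 is independent of this subsection.

**Lemma 5.** *Let $s$ be a staircase. Let $\dot y=F(t)-g(y)$, where $F$ is continuous and has a finite limit $F(\infty)$.*

*(a) The solution $y$ converges to a root of $g=F(\infty)$.*

*(b) Suppose that $y(\infty)$ lies on a plateau. If $\tilde F$ is continuous and uniformly close enough to $F$, then the solution with forcing $\tilde F$ and initial value $y(0)$ eventually stays in a compact subset of that plateau.*

*(c) Let $\tilde y$ have a convergent forcing $\tilde F\ge F$, with $\tilde y(0)\ge y(0)$. Suppose that $y(\infty)\in[\ell_j,r_j)$. Then $\tilde y(\infty)\ge r_j$ if $\tilde F(\infty)>F(\infty)$. The same holds if $y(\infty)>\ell_j$ and $\tilde y\not\equiv y$.*

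*Proof.* (a) The solution is bounded, and $g=F(\infty)$ has finitely many roots. Any other level can eventually be crossed in only one direction. Hence $y$ converges, and its limit must be a root.

(b) Choose a closed interval in the plateau, centered at $y(\infty)$. For large $T$ and $\tilde F$ close to $F$, the perturbed solution is inside this interval at time $T$. From then on, its vector field points inward at both endpoints.

(c) We have $\tilde y\ge y$. In the first case $g(\tilde y(\infty))>g(y(\infty))$, whereas $g$ decreases on the ramp. In the second case, $\tilde y-y$ stays positive once it is positive. If $\tilde y(\infty)<r_j$, both solutions eventually remain inside the ramp. There $\frac d{dt}(\tilde y-y)\ge\lambda_j(\tilde y-y)$, which contradicts boundedness. ∎

By Theorem 5, the block means converge. Lemma 5(a) and (4) then show that the limit $e$ exists everywhere, takes finitely many values, and satisfies $g(e)=a\mathcal We$.

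To compare different initial laws, we realize them by their quantile functions on $\{1,\dots,K\}\times(0,1)$, giving block $k$ total mass $\rho_k$.

**Lemma 6.** *Let $X\le\tilde X$ be two untilted mean-field solutions on this space, with limits $e\le\tilde e$. Suppose that $e=e_0\in[\ell_j,r_j)$ on a set $Z$ of positive measure. Then $\tilde e\ge r_j$ on $Z$ in each of the following cases:*

*(a) $\tilde e\ne e$ on some set of positive measure;*

*(b) $e_0>\ell_j$ and $\tilde X(0)>X(0)$ on $Z$.*

*Proof.* Case (b) is Lemma 5(c). In case (a), $\tilde m_{k'}(\infty)>m_{k'}(\infty)$ for some $k'$. If $W_{kk'}>0$, then $\tilde h_k(\infty)>h_k(\infty)$. Hence $\tilde e>e$ throughout block $k$, and $\tilde m_k(\infty)>m_k(\infty)$. By irreducibility, $\tilde h_k(\infty)>h_k(\infty)$ for every $k$. Apply Lemma 5(c). ∎

**Proof of Theorem 3.** *(a) implies (b).* Fix a type $\omega_0$ whose limit lies on a plateau. Let $\eta\in(0,1)$ be smaller than the distance to the ramps from every value of $e$ that lies on a plateau.

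Let $B_T$ be the set of types for which $e$ lies on a ramp or $\sup_{t\ge T}|X-e|>\eta/2$. By regularity, $\nu(B_T)\to0$. Choose $T$ such that $\omega_0\notin B_T$ and $2a(M+1)\mathcal W1_{B_T}\le b\eta/2$.

Put $Y=X^u-e$ and $\phi(t)=\sup_{\omega\notin B_T}|Y(t,\omega)|$. For all small enough $|u|\le\eta/2$, we have $\phi(T)<\eta$. As long as $\phi\le\eta$, the types outside $B_T$ remain on their plateaus. For these types,

$$\partial_tY=-\gamma Y+(a\mathcal WY+bu),\qquad|a\mathcal WY+bu|\le a\eta+b\eta=\gamma\eta.$$

Hence $\phi(t)\le\eta-(\eta-\phi(T))e^{-\gamma(t-T)}<\eta$. Since $\phi$ is continuous, it never reaches $\eta$.

Together with continuity in $u$ on $[0,T]$, this gives $\lim_{u\downarrow0}\Gamma_u(\omega_0)\le2\eta$. As $\eta$ is arbitrary, this proves the last assertion of the theorem. Dominated convergence gives (b).

*(b) implies (c).* This is Theorem 1(iii). Enlarging the interval of types does not affect stability.

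*(c) implies (a).* Suppose that the system is not regular. Then $e$ equals some $e_0\in[\ell_j,r_j]$ on a set $Z$ of measure $|Z|>0$ within one block $k$. After reflecting opinions and the rule if necessary, we may assume that $e_0<r_j$. For small $\theta>0$ we construct $\tilde X(0)\ge X(0)$ as follows.

If $e_0>\ell_j$, let $\tilde X(0)=X(0)+\theta$. Lemma 6(b) applies.

If $e_0=\ell_j$, then $ah_k(\infty)=g(\ell_j)>g(r_j)$. Choose $T$ after which $ah_k(t)>g(r_j)$. Choose $M'\ge M$ so large that the solution of (4) started at $M'$ exceeds $r_j$ at time $T$. That solution then stays above $r_j$. Obtain $\tilde X(0)$ by raising the initial opinion to $M'$ on a subset of $Z$ of measure $\theta$. By comparison, these types end at or above $r_j$, so Lemma 6(a) applies.

In both cases the perturbed initial opinions are uniformly bounded, and their laws converge to the $\nu_k$ as $\theta\downarrow0$. Nevertheless,

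$$\int(\tilde e-e)\ge\alpha:=|Z|(r_j-e_0)>0.$$

For each $\theta$, choose a time $t_\theta$ with $\int(\tilde X(t_\theta)-X(t_\theta))\ge\alpha/2$. Start the network from initial opinions that approximate the perturbed laws. By the bounded-time version of (5), whp its average opinion at time $t_\theta$ exceeds $\int X(t_\theta)$ by at least $\alpha/4$. Letting $\theta=\theta(N)$ tend to zero slowly enough gives a sequence that violates (c). ∎

**Proof of Proposition 1.** Let

$$\Theta_k=\{\nu_k((z,\infty)):z\notin\operatorname{supp}\nu_k\}.$$

This set is countable, and it is finite if the support has finitely many components. Consider all vectors $\bar\sigma$ of the form

$$\bar\sigma_k=\sigma_0+\sum_j(\sigma_j-\sigma_{j-1})\vartheta_{kj},\qquad\vartheta_{kj}\in\Theta_k.\tag{12}$$

For each, let $m=b(\gamma\,\mathrm{Id}-aW)^{-1}\bar\sigma$. Let $\mathcal E$ consist of all the resulting numbers $(a(Wm)_k+b\sigma_j)/\gamma$, for $1\le k\le K$ and $0\le j\le J$.

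Let $e^\theta$ be the limit when initial opinions are shifted by $\theta$. The function $\theta\mapsto\int e^\theta$ is nondecreasing, so it suffices to prove regularity at its points of continuity. Suppose that $\theta$ is such a point and that $e^\theta=e_0\in[\ell_j,r_j]$ on a set of positive measure. By reflection, assume that $e_0<r_j$.

By Lemma 6(a) and continuity, $e^{\theta+\delta}=e^\theta$ almost everywhere for some $\delta>0$. By Lemma 6(b), $e^\theta$ has no mass in the interior of any ramp. In particular, $e_0=\ell_j$.

Let $E_k(z)$ be the limit of (4) started at $z+\theta$, using the field of the $\theta$-shifted system. Define $\tilde E_k$ in the same way for $\theta+\delta$. Comparison gives

$$E_k(z)\le E_k(z+\delta)\le\tilde E_k(z).$$

Hence $E_k(z+\delta)=E_k(z)$ for $\nu_k$-almost every $z$.

For each ramp $j'$, the set $U=\{E_k\ge r_{j'}\}$ is empty, all of $\mathbb R$, or a half-line. In the last case $(U-\delta)\setminus U$ is a $\nu_k$-null interval of length $\delta$. In all cases, therefore, $\nu_k(U)\in\Theta_k$.

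It follows that the block averages of $s(e^\theta)$ form a vector $\bar\sigma$ as in (12). Averaging the equilibrium equation gives $\gamma m=aWm+b\bar\sigma$. The equation at $e_0$ then gives $\ell_j\in\mathcal E$, a contradiction.

In the two-block model with connected supports, $\Theta_k=\{0,1\}$. The same argument shows that $s(e^\theta)$ is almost everywhere constant on each block, with value $\pm1$. Thus $e^\theta$ is $\pm(1,1)$ or $\pm(-\mu,\mu)$, and none of these meets the ramp. ∎

**Proof of Corollary 1.** By Lemma 1, every trajectory lies between the two network trajectories that start from the blockwise minima and maxima. Apply Theorem 1 to these two, with $u$ so small that $\Gamma_u\le\eta/2$ at their types. The last assertion of Theorem 3 provides such a $u$. Choose $T$ after which both two-agent solutions are within $\eta/2$ of their limit. ∎

Once the two-agent solutions are known to converge off the ramp, this argument does not use the bound on the slope. Corollary 1 therefore holds for every $\epsilon>0$.

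**Proof of Corollary 2.** By symmetry, $m_L=-m_R$. The right block therefore solves $\partial_tX=a(1-2\beta)m_R-g(X)$. Comparison with the zero solution gives $m_R\ge0$.

Each type that starts at a positive opinion thus dominates a solution of $\dot y=-g(y)$ that converges to $b/\gamma>\epsilon$. Its limit lies on the right plateau, and the equilibrium equation gives the value $\mu$. The left block is symmetric. ∎

**Proof of Example 1.** Both fields equal the overall mean $m$. We have $m(0)=3$ and $\dot m=2(\int s(X)\,d\nu-m)$. Hence

$$-1+4e^{-2t}\le m(t)\le1+2e^{-2t}.$$

An agent who starts at or below $-4$ satisfies $y(t)\le-\frac13+2e^{-2t}-\frac{17}3e^{-3t}<-\frac14$ for all $t$.

For $t\le0.05$ we have $m>2.6$, so $\dot y\ge\frac12$ on $[-0.01,\epsilon]$. Agents who start in $[-0.01,0]$ therefore pass $\epsilon$. Since $m>-1$, no agent above $\epsilon$ ever returns to it.

Finally, $|m(\infty)|\le1<|g(\pm\epsilon)|$, so no limit is an endpoint of the ramp. By Lemma 5(c), at most one initial opinion in the left block ends inside the ramp. Since $\nu_L$ has no atoms, the system is regular. ∎

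### A.4 Proof of Theorem 4

Let $f_i$ be the fraction of agent $i$'s neighbors that lie in the other block. The function $I$ is continuous and less than $1$. It vanishes at $\beta$ and increases strictly away from $\beta$.

For $\zeta>0$, let $B_\zeta$ be the set of agents whose within-block degree or cross-block degree differs from $(1-\beta)d$ or $\beta d$, respectively, by more than $\zeta d$.

**Lemma 7.** *Let $d/\ln n\to c\in[0,\infty)$. Each of the following holds whp.*

*(a) If $c<1$, each block contains an isolated agent. If $c>0$ and $f$ is fixed with $cI(f)<1$, each block contains an agent with $f_i=f+o(1)$ and $d_i=(1-I(f)+o(1))d$.*

*(b) If $1<c'<c$, every agent has $I(f_i)\le1/c'$ and $d_i\ge c_0\ln n$, for a constant $c_0>0$.*

*(c) If $c>0$, no agent has more than $R$ neighbors in $B_\zeta$, for a constant $R=R(\zeta,c,\beta)$.*

*Proof.* (a) Fix a set $U$ of $\lfloor n/\ln^3n\rfloor$ agents in one block. The links leaving $U$ are independent across its members.

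Put $\tau=1-I(f)$. Consider the event that a given member has exactly $\lfloor\tau fd\rfloor$ cross-block links and $\lfloor\tau(1-f)d\rfloor$ within-block links leaving $U$. By Poisson approximation and Stirling's formula, its probability is

$$e^{-(1-\tau)d+o(d)}=n^{-cI(f)+o(1)}.$$

Hence whp some member has these counts. The first such member has no neighbor in $U$ with conditional probability $1-O(|U|p)=1-o(1)$. The same argument gives isolated agents, because a member has no link leaving $U$ with probability $n^{-c+o(1)}$.

(b) Let $Y$ and $Y'$ be an agent's cross-block and within-block degrees. For $\beta<f<1$, put $e^\theta=f(1-\beta)/((1-f)\beta)$. Then

$$\mathbb P\big((1-f)Y\ge fY'\big)\le\mathbb E\,e^{\theta((1-f)Y-fY')}\le e^{-dI(f)+o(d)}.$$

The case $0<f<\beta$ is symmetric. Take a union bound over the agents, at the at most two values of $f\in(0,1)$ with $I(f)=1/c'$. Chernoff's bound also gives $\mathbb P(d_i<c_0\ln n)\le n^{-c'}$ for small $c_0$ and large $n$.

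(c) Fix distinct agents $i,j_1,\dots,j_R$. All the $j_r$ are linked to $i$ with probability at most $(d/n)^R$.

If $j_r\in B_\zeta$ and $n$ is large, then one of her two counts of links to agents outside this tuple deviates from its mean by more than $\zeta d/2$. These events are independent of each other and of the links inside the tuple. By Chernoff's bound, each has probability at most $n^{-\delta}$, where $\delta>0$ does not depend on $R$. The union bound is $2n(2d)^Rn^{-\delta R}$, which vanishes if $R>1/\delta$. ∎

**Proof of part (i).** Sufficiency is Corollary 1. For necessity, pass to a subsequence on which $d/\ln n\to c<\infty$. If $c<1$, an isolated left agent converges to $-1\ne-\mu$.

If $c\ge1$, choose $f\ne\beta$ with $cI(f)<1$. Lemma 7(a) gives a left agent $i$ with $f_i\to f$. The limit $x^*$ exists by Theorem 5 and satisfies $g(x_i^*)=a(Px^*)_i$. Also, $g(-\mu)=a\mu(2\beta-1)$. If every limit is within $\eta$ of its prediction, subtracting these identities gives

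$$2a\mu|f_i-\beta|\le(a+L_g)\eta.$$

This is false for small $\eta$. ∎

**Proof of parts (ii) and (iii).** *Step 1: the field felt by each agent.* We claim that, for every $c_0>0$,

$$\max_{i:\,d_i\ge c_0\ln n}\ \sup_{t\ge0}\big|(Px)_i-(1-f_i)\xi_k-f_i\xi_{\bar k}\big|\to0\tag{13}$$

in probability, where $k$ is the block of $i$.

Fix $\eta>0$. By Theorem 3, the two-agent solutions with tilts $\pm v$ stay within $\eta$ of $\xi$ for some $v\in(0,1]$. Choose $\zeta$ so small that every agent outside $B_\zeta$ has

$$d_i\ge d/2,\qquad 2|f_i-\beta|\le\frac{bv}{2a(M+1)}.$$

By Lemma 7(c), these agents also have $(P1_{B_\zeta})_i\le2R/d\to0$. Lemma 3 shows that they all stay within $\eta$ of their block's $\xi_k$. The expression in (13) is therefore whp at most $\eta+2MR/(c_0\ln n)$. This proves the claim.

*Step 2: the test agents.* The diagonal is invariant for the two-agent system, so $\xi_L<\xi_R$ at all times. For each block, the forcing in (6) is thus strictly monotone in $f$, and the limit is monotone in $f$. For $f=\beta$, the test agent is $\xi_k$ itself. By Lemma 5(b), no $f$ near $\beta$ is defecting, so $c^*<\infty$.

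For each block, at most one $f$ ends on the ramp. Under persistent disagreement, this holds because the limiting forcing is strictly monotone in $f$ and $g$ decreases on the ramp.

Under consensus at $(1,1)$, the limiting forcing is $a$ for every $f$. If $g=a$ has a root inside the ramp, Lemma 5(c) applies. The point $\epsilon$ is not a root, since $g(\epsilon)<0$. If $-\epsilon$ is a root, it is the smallest one. A test agent ending there would force one with $f\in\{0,1\}$ to end there too, contrary to our assumption. Consensus at $(-1,-1)$ is symmetric.

A value $f_0$ that ends on the ramp lies in $(0,1)\setminus\{\beta\}$. By monotonicity, all values beyond $f_0$, on the side away from $\beta$, are defecting. Consequently, whenever $I(f)<1/c^*$, both test agents end on their predicted plateaus.

*Step 3: the threshold.* Suppose that $c>c^*$, and choose $c'\in(c^*,c)$. By Lemma 7(b), whp all degrees are at least $c_0\ln n$ and all $f_i$ lie in the compact set $\{I\le1/c'\}$. Cover this set by finitely many of the neighborhoods supplied by Lemma 5(b). By (13), whp every agent ends on her predicted plateau.

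In the consensus case, the equilibrium equation is then $(\gamma\,\mathrm{Id}-aP)x^*=\pm b\mathbf 1$. Its only solution is $x^*=\pm\mathbf 1$.

Suppose that $c<c^*$ and some value is defecting. Choose a defecting $f$ with $cI(f)<1$. Lemma 7(a), (13) and Lemma 5(b) give whp an agent who ends on the opposite plateau.

If no value is defecting, then $c<c^*$ means $c<1$. Each block then contains an isolated agent, who keeps her initial sign. Under consensus, one of these agents ends on the opposite side.

Finally, suppose that $a\ge b$. Then $g\le b-\gamma\epsilon<a$ on $(-\infty,\epsilon]$, so $1$ is the only root of $g=a$. Symmetrically, $-1$ is the only root of $g=-a$. Every test agent therefore joins the consensus, and $c^*=1$. ∎

### A.5 Proof of Theorem 5

Put $\chi=1/\gamma+1/\min_j\lambda_j$. By (2), $a\chi<a/\gamma+b/\gamma=1$.

**Lemma 8.** *Let $\dot y=F-g(y)$, where $F$ is continuously differentiable, $|F|\le aM$ and $|y|\le M$. For a constant $C_1=C_1(a,b,s,M)$ and every $T$,*

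$$\int_0^T|\dot y|\,dt\le\chi\int_0^T|\dot F|\,dt+C_1\int_0^T\dot y^2\,dt+C_1.$$

*Proof.* Define a piecewise affine function $\psi$ as follows.

- On each ramp, it runs from $-1/\gamma$ to $1/\gamma$.
- On the plateau between ramps $j$ and $j+1$, it runs from $-1/\lambda_j$ to $1/\lambda_{j+1}$.
- It equals $1/\lambda_1$ on the leftmost plateau and $-1/\lambda_J$ on the rightmost one.

Away from the endpoints of the ramps, let $\alpha_\pm=1/g'\pm\psi$. Then $|\alpha_\pm|\le\chi$, and the slopes of $\alpha_\pm$ are bounded by a constant $C_0$. Comparing one-sided limits shows that $\alpha_+$ jumps down at each $\ell_j$ and is continuous at each $r_j$. Likewise, $\alpha_-$ is continuous at each $\ell_j$ and jumps up at each $r_j$.

Put $v=\dot y$, and consider a maximal interval in $(0,T)$ on which $v$ has a fixed sign $\pm$. On this interval $y$ is strictly monotone, so it crosses each endpoint of a ramp at most once. For either sign, all jumps of $\alpha(t):=\alpha_\pm(y(t))$ are downward in time.

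Away from the crossings, $\frac d{dt}|v|=\pm\dot F-g'(y)|v|$. Multiplying by $\alpha$ gives

$$|v|+\psi(y)g'(y)v=\pm\alpha\dot F-\alpha\frac d{dt}|v|.$$

Integrate over the interval and integrate the last term by parts. The jumps of $\alpha$ contribute nonpositive terms, and $|\dot\alpha|\le C_0|v|$ elsewhere. Hence

$$\int|v|+\int\psi(y)g'(y)v\le\chi\int|\dot F|+C_0\int v^2-\big[\alpha|v|\big].$$

The boundary term vanishes at every endpoint other than $0$ and $T$, because $v=0$ there. Sum over the at most countably many intervals. The boundary terms total at most $2\chi\sup|v|$, which is bounded in terms of $a,b$ and $M$. The second terms on the left sum to $\int_{y(0)}^{y(T)}\psi g'$, which is also bounded. ∎

**Proof of Theorem 5.** By Lemma 1, $|x|\le M$. Since $P$ is self-adjoint, the energy

$$\int\Big(G(x)-\frac a2\,xPx\Big)d\pi$$

has time derivative $-\|\dot x\|_{L^2(\pi)}^2$. The energy is bounded, so $\int_0^\infty\|\dot x\|_{L^2(\pi)}^2\,dt\le C_2$, where $C_2$ depends only on $a,b,s$ and $M$.

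Apply Lemma 8 at each point with $F=aPx$, and integrate with respect to $\pi$. Since $\pi$ is invariant, $\|P\dot x\|_{L^1(\pi)}\le\|\dot x\|_{L^1(\pi)}$. Therefore

$$(1-a\chi)\int_0^T\|\dot x\|_{L^1(\pi)}\,dt\le C_1(C_2+1).$$

Since $a\chi<1$, letting $T\to\infty$ completes the proof. ∎
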